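\documentclass{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbf{E}_\infty}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Idem}{\mathrm{Idem}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The Galois group of a reduced noetherian ring spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

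\begin{abstract}
We show that every faithful Galois extension of an $\E$-ring with reduced noetherian homotopy groups is algebraic. In particular, Mathew's computation of the Galois group of an even periodic $\E$-ring with regular $\pi_0$ remains valid when $\pi_0$ is only reduced and noetherian. Over a noetherian $\E$-ring with even homotopy groups, we prove that a faithful Galois extension is algebraic if and only if it is injective on homotopy. This is automatic unless the local ring at some associated prime has mixed characteristic. Examples show that neither the reduced nor the noetherian hypothesis can be omitted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $R$ be an $\E$-ring. Mathew \cite{Mat16} attaches to $R$ a profinite group (in general, a groupoid) which classifies its faithful Galois extensions in the sense of Rognes \cite{Rog08}. Finite \'etale covers of $\pi_0R$ lift to $R$, and this gives a surjection
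\begin{equation}\label{comparison}
\pi_1\Mod(R)\twoheadrightarrow \pi_1^{\mathrm{et}}\Spec\pi_0R .
\end{equation}
The computations of \cite{Mat16}, for $\mathrm{TMF}$, for $K(n)$-local spectra and for stable module categories, rest on the following result. It extends a theorem of Baker and Richter \cite{BR08} on Lubin--Tate spectra.

\begin{theorem}[{Mathew \cite[Theorem 1.2]{Mat16}}]\label{old}
The map \eqref{comparison} is an isomorphism when $R$ is even periodic and $\pi_0R$ is a regular noetherian ring.
\end{theorem}

Regularity is used to construct residue fields for $R$. The same hypothesis appears in the extension to separable algebras by Naumann and Pol \cite[Theorem 10.7]{NP23}. For \emph{rational} $\E$-rings, Mathew \cite{Mat17a} later constructed residue fields under a noetherian hypothesis alone, and deduced that the Galois theory is algebraic. In this paper, we will treat singular rings in all characteristics, without constructing residue fields.

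All Galois extensions below are faithful and have finite Galois group. Write $R_*=\pi_*R$, and let $R_\ev$ be its even part. We call a $G$-Galois extension $R\to B$ \emph{algebraic} if $R_\ev\to B_\ev$ is a $G$-Galois extension of commutative rings and $B_*\cong B_\ev\otimes_{R_\ev}R_*$. When $R$ is even periodic, this says that $B$ is \'etale over $R$. Our main result needs neither evenness nor periodicity.

\begin{theorem}\label{main}
Let $R$ be an $\E$-ring such that $R_*$ is noetherian and reduced. Then every Galois extension of $R$ is algebraic. In particular, \eqref{comparison} is an isomorphism when $R$ is even periodic and $\pi_0R$ is noetherian and reduced.
\end{theorem}

For even rings we can allow nilpotents, and we obtain an exact criterion.

\begin{theorem}\label{even}
Let $R$ be an $\E$-ring such that $R_*$ is noetherian and concentrated in even degrees.
\begin{enumerate}
\item A Galois extension $R\to B$ is algebraic if and only if $R_*\to B_*$ is injective.
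\item If the local ring of $R_*$ at each associated prime contains a field, then every Galois extension of $R$ is algebraic.
\end{enumerate}
\end{theorem}

Thus \eqref{comparison} is also an isomorphism for every even periodic $R$ whose $\pi_0$ is noetherian and either is torsion-free or contains a field.

Both theorems are proved by studying inertia. For a homogeneous prime $\fq\subset B_\ev$, let $I_\fq\subset G$ be the group of those $\sigma$ with $\sigma b-b\in\fq$ for all $b\in B_\ev$. If $R$ is complex orientable, then the \emph{height} of $\fq$ will mean the height of the formal group of $R$ over the residue field of $\fq$.

\begin{theorem}\label{inertia}
Let $R$ be a complex orientable $\E$-ring with $R_*$ noetherian, and let $R\to B$ be a $G$-Galois extension. Then $I_\fq$ is trivial unless $\fq$ has residue characteristic $p>0$ and infinite height. In that case $I_\fq$ is a $p$-group.
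\end{theorem}

The remaining hypotheses are needed, and every $p$-group occurs in Theorem~\ref{inertia}.

\begin{theorem}\label{examples}
\begin{enumerate}
\item Every finite $p$-group is an inertia group of a Galois extension of an even periodic $\E$-ring whose $\pi_0$ is a finite local ring. The simplest example is the $C_p$-Galois extension $\Z^{tC_{p^2}}\to\Z^{tC_p}$, whose source has $\pi_0=\Z/p^2$.
\item There is an even periodic $\E$-ring which has a non-algebraic $C_2$-Galois extension, and whose $\pi_0$ is a non-noetherian domain containing $\mathbb{C}$.
\end{enumerate}
\end{theorem}

We do not compute the Galois group of an even ring for which the hypothesis of Theorem~\ref{even}(2) fails, and we say nothing about unfaithful extensions.

The proofs go as follows. In characteristic zero, Theorem~\ref{inertia} is Mathew's rational theorem. The case of finite height reduces to it by the cofreeness theorem of Burklund, Schlank and Yuan \cite{BSY22}. At infinite height, we pass to mod $p$ homology in \S\ref{sec:homology}. In \S\ref{sec:fixed}, we show that an element of inertia has a homotopy coherent fixed point, by applying the Dyer--Lashof operation $Q^0$ to a twisted cyclic bar construction. Such a fixed point forces the order of the element to be a power of $p$. Extensions of degree $p$ are analyzed in \S\ref{sec:wild} by means of their Euler classes, and the examples occupy \S\ref{sec:examples}.

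\section{Inertia groups}

In this section, we reduce the study of an inertia group to a local question, and answer that question away from infinite height.

\subsection{Algebraic extensions}
We call $R$ \textbf{noetherian} if $R_*$ is, or equivalently if $R_\ev$ is noetherian and $R_*$ is a finite $R_\ev$-module. Let $R\to B$ be $G$-Galois. We will use the following facts from \cite{Rog08} and \cite[\S\S2.5, 6.2]{Mat16}. The $R$-module $B$ is perfect. Galois extensions are stable under base change, and $B^{hN}$ is $G/N$-Galois over $R$ for $N$ normal in $G$. The functor $\Idem$ of idempotents in $\pi_0$ preserves limits. Note also that every homogeneous element $x$ in the kernel of $R_*\to B_*$ is nilpotent, because $B\otimes_RR[x^{-1}]=0$ and $B$ is faithful.

For $\sigma\in G$, let $\fa_\sigma\subset B_\ev$ be the homogeneous ideal generated by the elements $\sigma b-b$. Thus $\sigma\in I_\fq$ if and only if $\fa_\sigma\subset\fq$.

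\begin{lemma}\label{unramified}
The extension $R\to B$ is algebraic if and only if all the groups $I_\fq$ are trivial.
\end{lemma}
\begin{proof}
The $I_\fq$ are all trivial exactly when $\fa_\sigma=(1)$ for every $\sigma\neq1$. By \cite[Theorem 1.3]{CHR65}, this holds exactly when $B_\ev$ is $G$-Galois over $B_\ev^G$. In that case Galois descent gives $B_*\cong B_\ev\otimes_{B_\ev^G}B_*^G$ and $H^s(G;B_*)=0$ for $s>0$. The homotopy fixed point spectral sequence then shows that $R_*=B_*^G$.
\end{proof}

\subsection{Passage to local extensions}

\begin{definition}
A $G$-Galois extension $R\to B$ is \textbf{local} if $R$ is noetherian and complex orientable, there is a unit $u\in\pi_2R$, the ring $R_0$ is strictly henselian, and $B_0$ is local. We write $\fm$ for the maximal ideal of $R_0$.
\end{definition}

For a local extension, the residue field of $B_0$ is purely inseparable over $R_0/\fm$. So $G$ acts trivially on it, and $G$ is the inertia group of the closed point.

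\begin{lemma}\label{localize}
Let $R$ be noetherian and complex orientable, let $R\to B$ be $G$-Galois, and let $\fq\subset B_\ev$ be a homogeneous prime lying over $\fp\subset R_\ev$. There is an $R$-algebra $R'$ with the following properties.
\begin{enumerate}
\item $R'_\ev$ is flat over $R_\ev$, and $R'_*=R'_\ev\otimes_{R_\ev}R_*$. If $R_*$ is reduced, so is $R'_*$.
\item $R'\otimes_RB$ is a product of $G$-conjugates of a local $I_\fq$-Galois extension $R'\to B'$.
\item The graded maximal ideal of $R'_\ev$ is generated by $\fp$, and that of $B'_\ev$ lies over $\fq$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $MUP$ be periodic complex bordism. Then $\pi_*(MUP\otimes R)=R_*[u^{\pm1},b_1,b_2,\dots]$ with $|b_i|=0$, and its degree zero part is isomorphic to $R_\ev[b_1,b_2,\dots]$. The localization of this ring at the prime generated by $\fp$ is noetherian \cite[$0_{\mathrm{III}}$, 10.3.1.3]{EGA}. Let $R'$ be the ind-\'etale $MUP\otimes R$-algebra which realizes its strict henselization. This gives (1) and the first half of (3).

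The ring $\pi_0(R'\otimes_RB)$ is finite over $R'_0$, so it is a product of local rings. The group $G$ permutes these transitively, since $\Idem(R'\otimes_RB)^G=\Idem(R')$. Let $B'$ be a factor of $R'\otimes_RB$ whose closed point lies over $\fq$. It is a local Galois extension of $R'$, and its group is the inertia group of that closed point. This group is $I_\fq$, because $\pi_\ev(R'\otimes_RB)$ is generated by $B_\ev$ and by $G$-fixed elements.
\end{proof}

\subsection{Koszul complexes}
Let $y=(y_1,\dots,y_d)$ be elements of degree zero in a graded-commutative ring, and put $J_n=(y_1^n,\dots,y_d^n)$. A graded module $M$ is \textbf{controlled} if the tower of Koszul homology groups $\{H_i(y_1^n,\dots,y_d^n;M)\}_n$ is pro-zero for each $i>0$. Finite modules over noetherian rings are controlled, by the Artin--Rees lemma. A localization or flat base change of a controlled module is controlled, as is any direct sum of shifted copies of it.

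When the $y_i$ lie in $\pi_0R$, let $K_n=R/y_1^n\otimes_R\dots\otimes_RR/y_d^n$. If $X$ is an $R$-module with controlled homotopy, then
\begin{equation}\label{proiso}
\{X_*/J_nX_*\}_n\longrightarrow\{\pi_*(K_n\otimes_RX)\}_n
\end{equation}
is a pro-isomorphism. Indeed, it is the edge map of a tower of spectral sequences with $d+1$ columns, of which all but one are pro-zero.

\subsection{Finite height}
We need two results from the literature.

\begin{theorem}[{Mathew \cite[Theorem 1.5]{Mat17a}}]\label{rational}
The Galois group of a noetherian rational $\E$-ring $R$ is the \'etale fundamental group of $(\Spec R_\ev)/\mathbb{G}_m$. In particular, \eqref{comparison} is an isomorphism if $R$ also has a unit in degree two.
\end{theorem}

Let $E$ be the Lubin--Tate theory of a formal group of height $n$ over a perfect field $L$. If $C$ is a $K(n)$-local $\E$-$E$-algebra, then $\pi_0C$ is naturally an algebra over Rezk's monad $\mathbb{T}$ \cite{Rez09}.

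\begin{theorem}[{Burklund--Schlank--Yuan \cite[Theorem 3.4]{BSY22}; see also \cite{Rez26}}]\label{cofree}
For every $\mathbb{T}$-algebra $S$, there is a natural bijection between $\mathbb{T}$-algebra maps $S\to E_0$ and $E_0$-algebra maps $S\to L$.
\end{theorem}

\begin{proposition}\label{finiteheight}
In the situation of Theorem~\ref{inertia}, $I_\fq$ is trivial if $\fq$ has residue characteristic zero or finite height.
\end{proposition}
\begin{proof}
By Lemma~\ref{localize}, we may assume that the extension is local and that $\fq$ is the closed point. In characteristic zero, $R$ has trivial Galois group by Theorem~\ref{rational}. As $B$ has no nontrivial idempotents, $G=1$.

Suppose the residue characteristic is $p$ and the height is $n<\infty$. Let $L$ be an algebraic closure of the residue field of $B_0$, and let $E$ be the Lubin--Tate theory of the formal group of $R$ over $L$. By Landweber exactness,
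\[\pi_*(E\otimes B)=W\otimes_{R_0}B_*,\]
where $W$ is the flat $R_0$-algebra classifying isomorphisms between the formal groups over $E_0$ and over $R_0$. The identity isomorphism over $L$, together with the residue map of $B_0$, defines a $G$-invariant $E_0$-algebra map $f\colon\pi_0(E\otimes B)\to L$.

The maximal ideal of $E_0$ and the Landweber ideal $I_n=(p,v_1,\dots,v_{n-1})\subset R_0$ generate the same ideal of $W$. Hence $C=L_{K(n)}(E\otimes B)$ is the derived $I_n$-completion of $E\otimes B$. Since $W\otimes_{R_0}B_*$ is controlled with respect to generators of $I_n$, \eqref{proiso} identifies $\pi_*C$ with its ordinary $I_n$-adic completion. So $f$ extends to a $G$-invariant map $\pi_0C\to L$.

Now $G$ acts on $\pi_0C$ by $\mathbb{T}$-algebra maps. Theorem~\ref{cofree} therefore gives a $G$-invariant ring map $\pi_0C\to E_0$. The kernel of $B_0\to\pi_0C\to E_0$ is a prime of residue characteristic zero whose inertia group is all of $G$. By the first case, $G=1$.
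\end{proof}

\section{Homology at infinite height}\label{sec:homology}

Throughout this section, $R\to B$ is a local $G$-Galois extension whose closed point has characteristic $p$ and infinite height. We fix generators $y_1,\dots,y_d$ of $\fm$ and write $H=H\Fp$. The algebra $H\otimes B$ carries Dyer--Lashof operations, but it is not noetherian. Our goal is the following substitute.

\begin{proposition}\label{model}
There is a $G$-equivariant map $H\otimes B\to A$ of $\E$-$H$-algebras such that $S=\pi_*A$ has these properties.
\begin{enumerate}
\item $S$ is controlled.
\item For every $n$, the ring $S/J_nS$ is nonzero. For $e\gg0$, depending on $n$, the $p^e$th powers of its homogeneous elements form an evenly graded field on which $G$ acts trivially.
\end{enumerate}
\end{proposition}

\subsection{A splitting}
We work $p$-locally and recall some standard facts \cite[Ch.~V]{EKMM97}, \cite[Ch.~4]{Rav86}. The spectrum $BP$ is the quotient of $MU$ by a regular sequence. The $MU$-modules $P(n)=BP/(v_0,\dots,v_{n-1})$, where $v_0=p$, have colimit $H$. Each member of the sequence defining $P(n)$ acts on it by a null map of $MU$-modules. We have $BP_*R=R_*[t_1,t_2,\dots]$, and likewise for $B$. Put
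\[\Lambda=R_0[u^{\pm1}][t_1,t_2,\dots]\subset BP_*R.\]
By invariance of the ideals $(v_0,\dots,v_{n-1})$, the ideal they generate in $MU_*R$ is extended from an ideal $I_n\subset R_0$. Since the height is infinite, $I_n\subset\fm$ for all $n$.

\begin{lemma}\label{split}
There is an $N$ such that the $MU\otimes R$-module $H\otimes R$ is a direct sum of shifts of $P(N)\otimes R$. Moreover:
\begin{enumerate}
\item $P(N)_*B$ is a finitely presented $\Lambda$-module, and $H_*B$ is controlled.
\item For each $m$, the spectrum $BP\otimes(K_m\otimes_RB)$ lies in the thick subcategory generated by the $H$-modules.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $N$ with $I_n=I_N$ for all $n\geq N$. For such $n$, the element $v_n$ is an $MU_*R$-linear combination of $v_0,\dots,v_{n-1}$, so it acts on $P(n)\otimes R$ by a null map. Thus $P(n+1)\otimes R$ is the sum of $P(n)\otimes R$ and a shift of it. Passing to the colimit gives the splitting.

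The ring $\Lambda$ is coherent, and $BP_*B$ is finitely presented over it. The long exact sequences show inductively that each $P(n)_*B$ is finitely presented. Therefore $P(N)_*B$ is extended from a finite module over some $R_0[u^{\pm1}][t_1,\dots,t_j]$, and so is controlled. The splitting now gives (1).

Let $X=K_m\otimes_RB$. Each $y_j$ acts nilpotently on $X$, and $v_i\in\fm\cdot MU_*R$. So $v_i$ acts nilpotently on $P(i)\otimes X$, which therefore lies in the thick subcategory generated by $P(i+1)\otimes X$. Since $P(N)\otimes X$ is a retract of $H\otimes X$, we obtain (2).
\end{proof}

\subsection{Powers of homology classes}

\begin{lemma}\label{powers}
For every $n$ there is an $e$ such that, for every homogeneous $x\in H_*B$, the class $x^{p^e}$ is congruent modulo $J_nH_*B$ to an element in the image of $BP_*B$.
\end{lemma}
\begin{proof}
Both $BP_*B$ and $H_*B$ are controlled. By \eqref{proiso}, we may choose $m\geq m'\geq n$ so that
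\begin{itemize}
\item the kernel of $H_*B\to H_*(K_{m'}\otimes_RB)$ lies in $J_nH_*B$;
\item the image of $BP_*(K_m\otimes_RB)\to BP_*(K_{m'}\otimes_RB)$ comes from $BP_*B$.
\end{itemize}
It then suffices to find $e$, independent of $x$, such that the image of $x^{p^e}$ in $H_*(K_m\otimes_RB)$ lifts to $BP_*(K_m\otimes_RB)$.

Let $D=BP\otimes B$ and $D'=BP\otimes(K_m\otimes_RB)$. Consider the $H$-based Adams spectral sequence of the homotopy commutative ring spectrum $D$. Let $\mathcal{E}$ be the exterior quotient of the dual Steenrod algebra $\mathcal{A}$, so that $H_*BP=\mathcal{A}\,\square_{\mathcal{E}}\,\Fp$. By change of rings, the multiplication $\mu\colon H\otimes BP\to H$ identifies the zero line of the $E_2$-page with the ring of $\mathcal{E}$-primitives in $H_*B$. Positive degree elements of $\mathcal{E}$ have vanishing $p$th power, so $x^p$ is $\mathcal{E}$-primitive. Let $\xi\in H_*D$ be the corresponding class. By the Leibniz rule, $\xi^{p^r}$ survives to $E_{r+2}$.

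Let $\bar I$ be the fiber of $S^0\to H$. Survival means that the boundary of $\xi^{p^r}$ in $\pi_*(\bar I\otimes D)$ lifts to $\pi_*(\bar I^{\otimes(r+2)}\otimes D)$. By Lemma~\ref{split}(2), the map $\bar I^{\otimes(r+2)}\otimes D'\to\bar I\otimes D'$ is null for some $r$. For this $r$, the image of $\xi^{p^r}$ in $H_*D'$ is the Hurewicz image of a class in $\pi_*D'$. Applying $\mu$, we see that $e=r+1$ works.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{model}]
Let $\Sigma$ be the set of homogeneous elements of $\Lambda$ outside the prime $\fm\Lambda$, and put
\[A=(H\otimes R)[\Sigma^{-1}]\otimes_RB.\]
Then $S=\Sigma^{-1}H_*B$ is controlled. The ring $\Sigma^{-1}\Lambda$ is graded local, and its maximal ideal contains the $v_i$ and the $y_j$. The finite module $\Sigma^{-1}BP_*B$ is nonzero. Repeated use of Nakayama's lemma shows that $\Sigma^{-1}P(N)_*B$ is nonzero, and remains so modulo $J_n$. By the splitting, $S/J_nS\neq0$.

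The residue extension of $R_0\to B_0$ is purely inseparable, and the maximal ideal of $B_0$ is nilpotent modulo $J_n$. So a fixed power of Frobenius carries the homogeneous elements of $B_*/(p,J_n)$ into the image of $R_\ev$. Combining this with Lemma~\ref{powers}, a fixed power of Frobenius carries the homogeneous elements of $S/J_nS$ into the image of $\Sigma^{-1}\Lambda/J_n$. That image is even and fixed by $G$, and it is graded local with nilpotent maximal ideal. Hence for $e\gg0$ every $p^e$th power is even, $G$-fixed, and either zero or a unit. This proves (2).
\end{proof}

\section{Fixed points}\label{sec:fixed}

In this section, we finish the proof of Theorem~\ref{inertia}. The idea is to compare two facts about the derived fixed locus of an element of $G$: it is empty unless the element has $p$-power order, and it is nonempty for an element of inertia.

\subsection{Monodromy}
The following observation is related to Mathew's analysis of base change for $THH$ in terms of free loop spaces \cite{Mat17b}.

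\begin{lemma}\label{monodromy}
Let $R\to B$ be $G$-Galois and let $\sigma\in G$. Suppose there are a nonzero $\E$-$H$-algebra $C$ and a map of $\E$-rings $x\colon B\to C$ with $x\simeq x\sigma$. Then the order of $\sigma$ is a power of $p$.
\end{lemma}
\begin{proof}
Let $Y$ be the space of $\E$-maps $R\to C$, based at $x|_R$. Loops in $Y$ act on the $G$-torsor $B\otimes_RC$, which is trivialized by $x$. This gives a homomorphism from $\pi_1Y$ to the group of locally constant functions $\Spec\pi_0C\to G$. Evaluating at a point, we get $\rho\colon\pi_1Y\to G$. The homotopy $x\simeq x\sigma$ restricts on $R$ to a loop with monodromy $\sigma^{\pm1}$, so $\sigma$ is in the image of $\rho$.

Let $k$ be the largest divisor of $|G|$ prime to $p$. Consider the spaces $Z$ for which the degree $k$ map of $S^1$ induces a self-equivalence of $\mathrm{Map}(S^1,Z)$. They are closed under limits, and they include $\Omega^\infty$ of any $\Z[1/k]$-local spectrum. Since $R$ is a colimit of free $\E$-rings, $Y$ is one of them. Passing to fibers over the base point, we find that every element of $\pi_1Y$ is a $k$th power. So $\sigma$ is a $k$th power in $G$.
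\end{proof}

\subsection{Twisted Hochschild homology}
Let $S$ be a graded-commutative $\Fp$-algebra with an automorphism $\sigma$. Write $C_\bullet(S;\sigma)$ for the cyclic bar construction $[s]\mapsto S^{\otimes(s+1)}$, with its last face twisted by $\sigma$. Its homology is
\[\HH_*(S;\sigma)=\Tor_*^{S\otimes S}(S,S_\sigma),\]
where $S_\sigma$ is $S$ with one action twisted by $\sigma$. These groups are annihilated by the ideal $\fa\subset S$ generated by all $\sigma b-b$, and $\HH_0=S/\fa$. If $\sigma$ fixes a subring $\kappa$ pointwise, we write $C_\bullet(S/\kappa;\sigma)$ for the same construction over $\kappa$.

Suppose that we are given $\sigma$-fixed elements $y_1,\dots,y_d\in S_0$ such that
\begin{enumerate}
\item[(a)] $S$ is controlled;
\item[(b)] for every $n$, the ring $S/J_n$ is nonzero, and for $e\gg0$ its homogeneous $p^e$th powers form an evenly graded field fixed by $\sigma$;
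\item[(c)] each $y_i$ is nilpotent modulo $\fa$.
\end{enumerate}
By (b), the elements $\sigma b-b$ are nilpotent in $S/J_1$. In particular, $\fa\neq S$.

\begin{lemma}\label{detect}
For every $r\geq1$ there is a power $q$ of $p$ with the following property. Let $z\in C_r(S;\sigma)$ be a cycle which is a sum of tensors $x_0\otimes\dots\otimes x_r$, in each of which some $x_j$ with $j\geq1$ is a $q$th power. Then $z$ is a boundary.
\end{lemma}
\begin{proof}
Write $S^n=S/J_n$. We first show that $\HH_r(S;\sigma)\to\HH_r(S^n;\sigma)$ is injective for $n\gg0$. The argument is the usual one for continuity of Hochschild homology; compare \cite{DM17}.

By (a), the tower $\{S^n\}$ is pro-equivalent to the tower of Koszul complexes of $S$. If a module $M$ is annihilated by some $J_N$, then the transition maps on its Koszul complexes are eventually zero in positive degrees. Hence
\begin{equation}\label{tor}
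\{\Tor^S_j(M,S^n)\}_n\text{ is pro-zero for } j>0,\qquad M\otimes_SS^n=M\text{ for } n\geq N.
\end{equation}
By (c), this applies to each $\HH_i(S;\sigma)$. The complex $C_\bullet(S;\sigma)$ consists of free $S$-modules, so the map
\[\HH_r(S;\sigma)\to\{H_r(C_\bullet(S;\sigma)\otimes_SS^n)\}_n\]
is a pro-isomorphism. There is also a change of rings spectral sequence
\[\Tor_i^{S^n\otimes S^n}\bigl(\Tor^S_j(S^n,S^n),S^n_\sigma\bigr)\Longrightarrow H_{i+j}(C_\bullet(S;\sigma)\otimes_SS^n).\]
Its rows with $j>0$ are pro-zero by \eqref{tor}, and its bottom row is $\HH_*(S^n;\sigma)$. So $\HH_r(S;\sigma)\to\{\HH_r(S^n;\sigma)\}_n$ is a pro-isomorphism, and the injectivity follows.

Fix such an $n$, put $\bar S=S^n$, and let $\kappa\subset\bar S$ be the graded field of $p^e$th powers given by (b). We claim that
\begin{equation}\label{relative}
\HH_r(\bar S;\sigma)\to\HH_r(\bar S/\kappa^p;\sigma)
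\end{equation}
is injective. Choose a homogeneous $p$-basis $\{c_\alpha\}$ of $\kappa$. Since $\kappa$ is a filtered colimit of smooth $\Fp$-algebras, $\HH_*(\kappa)$ is the exterior $\kappa$-algebra on the $dc_\alpha$. Since $\kappa$ is the tensor product of the algebras $\kappa^p[T]/(T^p-c_\alpha^p)$, the ring $\HH_*(\kappa/\kappa^p)$ is the tensor product of this exterior algebra with a divided power algebra. It is thus free over $\HH_*(\kappa)$ on a basis containing $1$. Now
\[C_\bullet(\bar S/\kappa^p;\sigma)=C_\bullet(\bar S;\sigma)\otimes_{C_\bullet(\kappa)}C_\bullet(\kappa/\kappa^p),\]
and this tensor product is derived because $\bar S$ is flat over $\kappa$. The K\"unneth spectral sequence collapses and shows that \eqref{relative} is split injective.

Take $q=p^{e+1}$. Each tensor in $z$ has an entry in a position $j\geq1$ which maps into $\kappa^p$. So $z$ maps to a degenerate cycle of $C_\bullet(\bar S/\kappa^p;\sigma)$, and degenerate cycles are boundaries.
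\end{proof}

\subsection{The operation $Q^0$}
The homotopy of an $\E$-$H$-algebra carries additive operations $Q^i$, for $i\in\Z$, which satisfy the Cartan formula $Q^k(xx')=\sum_{i+j=k}Q^ix\,Q^jx'$ \cite[III.1.1]{BMMS86}. Define the \textbf{excess} of the expression $Q^ix$ to be $2i-|x|$ if $p$ is odd, and $i-|x|$ if $p=2$. Then $Q^ix=0$ if the excess is negative, and $Q^ix=x^p$ if it is zero. The Cartan formula shows that each $Q^i$ carries $p^a$th powers to $p^a$th powers.

The operation $Q^0$ preserves degrees and fixes $1$. We will use the fact that it is induced by a natural self-map $\theta$ of the underlying spectrum of an $\E$-$H$-algebra \cite[Theorems 1.1 and 1.2]{GL20}. Its central role in $p$-adic homotopy theory is due to Mandell \cite{Man01}.

\begin{proposition}\label{fixedpoint}
Let $A$ be an $\E$-$H$-algebra with an automorphism $\sigma$, and suppose that $S=\pi_*A$ satisfies {\rm(a)--(c)}. Then the coequalizer of $\mathrm{id}$ and $\sigma$ in $\E$-$H$-algebras is nonzero.
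\end{proposition}
\begin{proof}
The coequalizer is the realization of the twisted cyclic bar construction $X_s=A^{\otimes_H(s+1)}$. This is a simplicial $\E$-$H$-algebra with $\pi_*X_\bullet=C_\bullet(S;\sigma)$. Filter the realization by semi-simplicial skeleta $F_s$, so that $F_0=A$ and $F_s/F_{s-1}=\Sigma^sX_s$. By naturality, $\theta$ acts on this filtered spectrum, and it induces $Q^0$ on each $\pi_*X_s$.

Suppose the realization is zero, and let $r$ be minimal such that $1$ vanishes in $\pi_0F_r$. Since $\fa\neq S$, we have $r\geq2$. Choose
\[z\in\pi_1(F_r/F_{r-1})=\pi_{1-r}X_r\qquad\text{with}\qquad\partial z=1\in\pi_0F_{r-1}.\]
For every $k$ we have $\partial\theta^kz=\theta^k(1)=1$. As $1$ comes from $F_0\subset F_{r-2}$, each $\theta^kz$ is a cycle in $C_r(S;\sigma)$. If one of them were a boundary, it would lift to $\pi_1F_r$. Then $1=0$ in $\pi_0F_{r-1}$, contrary to the choice of $r$. It is therefore enough to show that some $\theta^kz$ is a boundary.

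Consider a tensor $x_0\otimes\dots\otimes x_r$ of total degree $1-r$. The Cartan formula gives
\[Q^0(x_0\otimes\dots\otimes x_r)=\sum_{i_0+\dots+i_r=0}Q^{i_0}x_0\otimes\dots\otimes Q^{i_r}x_r.\]
In a nonzero term the excesses are nonnegative, and their sum is $r-1$. So at least one of the $r$ positions $j=1,\dots,r$ has excess zero, and its entry is raised to the $p$th power. All terms again have total degree $1-r$. In each term of $\theta^{ra}z$, then, some position $j\geq1$ has been raised to the $p$th power at least $a$ times. The intervening operations preserve $p^b$th powers for every $b$, so this entry is a $p^a$th power. For $a\gg0$, Lemma~\ref{detect} shows that $\theta^{ra}z$ is a boundary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inertia}]
Let $1\neq\sigma\in I_\fq$. By Proposition~\ref{finiteheight}, $\fq$ has characteristic $p>0$ and infinite height. We must show that $\sigma$ has $p$-power order. Choose a prime $\fq'\subset\fq$ minimal over $\fa_\sigma$. It is homogeneous and $\sigma\in I_{\fq'}$, so it too has characteristic $p$ and infinite height. Apply Lemma~\ref{localize} at $\fq'$. By minimality and part (3) of that lemma, we obtain a local extension $R'\to B'$ whose group contains $\sigma$, and for which $\fm$ is nilpotent modulo the ideal generated by the $\sigma b-b$.

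The algebra $A$ attached to this extension by Proposition~\ref{model} thus satisfies (a)--(c). By Proposition~\ref{fixedpoint}, the coequalizer $C$ of $\mathrm{id}$ and $\sigma$ on $A$ is nonzero. Lemma~\ref{monodromy}, applied to the map $B'\to C$, completes the proof.
\end{proof}

\section{Wild extensions}\label{sec:wild}

It remains to determine when inertia of order $p$ can occur. In this section, we will show that it requires nilpotent classes, and deduce the main theorems.

\subsection{Extensions of degree $p$}

\begin{proposition}\label{wild}
Let $R\to B$ be a local $C_p$-Galois extension.
\begin{enumerate}
\item If $R_*\to B_*$ is injective, then $\pi_{-1}R$ contains a nonzero element of square zero.
\item If $p=0$ in $R_0$, then $\pi_{-1}R\neq0$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Theorem~\ref{inertia}, the closed point has characteristic $p$ and infinite height. Let $\sigma$ generate $C_p$, let $\lambda$ be the character $\sigma\mapsto e^{2\pi i/p}$, and put $T=F(S(\lambda)_+,B)^{hC_p}$. Thus $T=B^{h\Z}$, where $\Z$ acts through $\sigma$. The standard cell structure on the circle $S(\lambda)$ gives a fiber sequence
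\begin{equation}\label{circle}
\Sigma^{-1}B\xrightarrow{\ j\ }T\longrightarrow B\xrightarrow{\sigma-1}B.
\end{equation}

We claim that \emph{$j(1)\in\pi_{-1}T$ is not divisible by $p$}. Otherwise it would vanish in $H_{-1}T$. Tensoring \eqref{circle} with $H$, we would get $1=\sigma b-b$ for some $b\in H_0B$. Map this equation to the nonzero ring $S/J_1S$ of Proposition~\ref{model} and raise it to the $p^e$th power. This gives $1=0$, which proves the claim.

For (2), a theorem of Steinberger \cite[III.4.1]{BMMS86} provides a map of spectra $H\to R$ carrying $1$ to $1$. The standard generator of $H^1(BC_p;\Fp)$ then gives a class in $R^1(BC_p)$ which restricts to the generator of $R^1(B\Z)$. It follows that $j(1)$ lies in the image of $\pi_{-1}R=\pi_{-1}B^{hC_p}\to\pi_{-1}B^{h\Z}$. Since $j(1)\neq0$, we have $\pi_{-1}R\neq0$.

For (1), a complex orientation of $R$ gives an equivariant Thom equivalence $F(S^\lambda,B)\simeq\Sigma^{-2}B$. The sequence $S(\lambda)_+\to S^0\to S^\lambda$ therefore yields a cofiber sequence of $R$-modules
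\[\Sigma^{-2}R\xrightarrow{\ \chi\ }R\xrightarrow{\ i\ }T\xrightarrow{\ \partial\ }\Sigma^{-1}R.\]
The Euler class $\chi$ maps to zero in $B_*$, because $S^0\to S^\lambda$ is nonequivariantly null. By injectivity, $\chi=0$. So there is an $\epsilon\in\pi_{-1}T$ with $\partial\epsilon=1$.

The composite $\partial j$ is induced by the collapse $S^\lambda\to(C_p)_+\wedge S^2$ onto the top cells. Nonequivariantly, this has the same degree $\pm1$ on each of the $p$ summands. Hence $\partial j$, followed by $R\to B$, is $b\mapsto\pm\sum_k\sigma^kb$ on homotopy. Using injectivity again, $\partial j(1)=\pm p$. We may thus write
\[j(1)=i(\alpha)\pm p\epsilon,\qquad\alpha\in\pi_{-1}R,\]
and $\alpha\neq0$ by the claim. The map $T\to B$ annihilates $j(1)$, so the image of $\alpha$ in $B_*$ is $p\zeta$ for some $\zeta\in\pi_{-1}B$. Now $2\zeta^2=0$, as $\zeta$ has odd degree. Either $p=2$ or $2$ is invertible, and in both cases $(p\zeta)^2=0$. By injectivity, $\alpha^2=0$.
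\end{proof}

\subsection{Proofs of the main theorems}
Let $R$ be noetherian and complex orientable, and suppose that $I_\fq\neq1$. Let $R'\to B'$ be the local extension of Lemma~\ref{localize}. By Theorem~\ref{inertia}, $I_\fq$ is a $p$-group, so it has a normal subgroup $N$ of index $p$. The $C_p$-Galois extension
\begin{equation}\label{degp}
R'\to B''=(B')^{hN}
\end{equation}
is local: the ring $B''_0$ is finite over the henselian ring $R'_0$, and $\Idem(B'')=\Idem(B')^N$ is trivial.

\begin{proof}[Proof of Theorem~\ref{main}]
We first check that $R$ is complex orientable. The obstruction to extending an orientation from $\mathbb{CP}^n$ to $\mathbb{CP}^{n+1}$ is a class in $\pi_{2n-1}R$. It vanishes in the complex orientable ring spectrum $MU\otimes R$. By the nilpotence theorem \cite[Theorem 1]{DHS88}, it is nilpotent, hence zero.

If some $I_\fq$ is nontrivial, form the extension \eqref{degp}. The ring $R'_*$ is reduced, so $R'_*\to B''_*$ is injective. This contradicts Proposition~\ref{wild}(1). By Lemma~\ref{unramified}, $B$ is algebraic.

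Now let $R$ be even periodic. Then $B_\ev=B_0\otimes_{R_0}R_*$, so an algebraic extension is \'etale over $R$. Thus $R$ and $\pi_0R$ have the same $G$-torsors for every finite group $G$. By \cite[\S5.3]{Mat16}, this implies that \eqref{comparison} is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{even}]
Being even, $R$ is complex orientable. Let $\mathfrak{k}$ be the kernel of $R_*\to B_*$, and let $\fq$ lie over $\fp$. We claim that
\begin{equation}\label{support}
I_\fq\neq1\iff\mathfrak{k}_\fp\neq0.
\end{equation}
By Lemma~\ref{localize} and flatness, $\mathfrak{k}_\fp\neq0$ if and only if $R'_*\to\pi_*(R'\otimes_RB)$ has a nonzero kernel. The factors of $R'\otimes_RB$ are conjugate, so this is also the kernel of $R'_*\to B'_*$. If $I_\fq=1$, then $B'=R'$ and the kernel vanishes. If $I_\fq\neq1$, then Proposition~\ref{wild}(1) applies to \eqref{degp}. Since $R'$ is even, $R'_*\to B''_*$ is not injective, and so neither is $R'_*\to B'_*$. This proves \eqref{support}, and (1) follows from Lemma~\ref{unramified}.

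For (2), suppose that $\mathfrak{k}\neq0$, and let $\fp$ be minimal in its support. Then $\fp$ is homogeneous, and is an associated prime of $R_*$. By \eqref{support} and Theorem~\ref{inertia}, it has residue characteristic $p>0$. By Proposition~\ref{wild}(2), applied to \eqref{degp}, we have $p\neq0$ in $R'_0$, and hence in $(R_*)_\fp$. So this local ring contains no field.
\end{proof}

\section{Examples}\label{sec:examples}

In this section, we prove Theorem~\ref{examples}. We use the notions of stable homotopy theory and descendable algebra from \cite[\S\S2--3]{Mat16}.

\subsection{Tate spectra}

\begin{lemma}\label{unipotent}
Let $\mathcal{C}$ be a $\Z$-linear stable homotopy theory such that $p$ is nilpotent in $R=\mathrm{End}(\one)$. Let $P$ be a finite $p$-group, and let $A$ be a descendable $P$-Galois extension of $\one$. Then $\mathrm{Hom}(\one,A)$ is a $P$-Galois extension of $R$.
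\end{lemma}
\begin{proof}
The exact functor $V\mapsto(V\otimes_\Z A)^{hP}$ on $\Z[P]$-modules sends $\Z$ to $\one$ and $\Z[P]$ to $A$. Since $\Fp[P]$ is an iterated extension of copies of $\Z/p$, the object $A/p$ lies in the thick subcategory generated by $\one$. So does $A$, as $p$ is nilpotent. This subcategory is symmetric monoidally equivalent to the perfect $R$-modules. It contains the partial totalizations of the cobar construction on $A$, one of which has $\one$ as a retract. Hence $A$ is still descendable, and Galois, over $R$.
\end{proof}

\begin{example}\label{tate}
Let $m\geq2$, $\Gamma=C_{p^m}$ and $Q=\Gamma/C_p$. Let $t$ be the first Chern class of a faithful character $\lambda$ of $\Gamma$. The $\E$-ring $R_m=\Z^{t\Gamma}=\Z^{h\Gamma}[t^{-1}]$ is even periodic, with $\pi_*R_m=\Z/p^m[t^{\pm1}]$. We claim that the restriction map $R_m\to R_1=\Z^{tC_p}$ is $Q$-Galois. This is an integral form of the extension $k^{t\Gamma}\to k^{tC_p}$, for $k$ a field of characteristic $p$; see \cite[\S9]{Mat16} and \cite[Theorem 3.13]{vdMW21}.

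Let $\mathcal{C}$ be obtained from $\mathrm{Ind}\,\mathrm{Fun}(B\Gamma,\mathrm{Perf}(\Z))$ by inverting $t$, so that $\mathrm{End}(\one)=R_m$. The algebra $A$ of functions on $Q$ satisfies $A\otimes A\simeq\prod_QA$ and $\mathrm{Hom}(\one,A)=R_1$. The cofiber of $c_1(\lambda^p)=pt$ is given by the cochains on the finite free $Q$-complex $S(\lambda^p)$. It therefore lies in the thick subcategory generated by $A$. Since $pt$ is nilpotent, so does $\one$. Thus $A$ is descendable, and Lemma~\ref{unipotent} proves the claim.
\end{example}

\begin{proof}[Proof of Theorem~\ref{examples}(1)]
Let $P$ be generated by $g_1,\dots,g_s$, and choose $m\geq2$ so that $p^{m-1}$ annihilates each $g_i$. Consider the fiber products with $s$ factors
\[R=R_m\times_{R_1}\dots\times_{R_1}R_m,\qquad\mathcal{C}=\Mod(R_m)\times_{\Mod(R_1)}\dots\times_{\Mod(R_1)}\Mod(R_m).\]
Then $R$ is the endomorphism ring of the unit of $\mathcal{C}$. It is even periodic, and $R_0$ is the finite local ring of $s$-tuples in $\Z/p^m$ whose entries agree modulo $p$.

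Induce the extension of Example~\ref{tate} along the map $Q\to P$ sending a generator to $g_i$. This gives a $P$-Galois extension $B_i=(\prod_PR_1)^{hQ}$ of $R_m$. The forgetful map $B_i\to\prod_PR_1$ trivializes it over $R_1$. By the van Kampen theorem for finite limits \cite[\S7.1]{Mat16}, the $B_i$ glue to a descendable $P$-Galois extension in $\mathcal{C}$. By Lemma~\ref{unipotent}, the fiber product $B$ of the $B_i$ over $\prod_PR_1$ is a $P$-Galois extension of $R$.

The idempotents of $B_i$ correspond to the subsets of $P$ stable under translation by $g_i$. Those of $B$ correspond to subsets stable under every $g_i$, so they are trivial. The finite ring $B_0$ is therefore local. It maps onto $\pi_0R_1=\Fp$, so its residue field is $\Fp$ and its inertia group is $P$.
\end{proof}

\subsection{A non-noetherian example}
We modify the examples that Mathew builds from punctured spectra in \cite[\S8]{Mat17a}, so as to make the homotopy even and reduced.

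\begin{proof}[Proof of Theorem~\ref{examples}(2)]
Let $U=\mathbb{A}^4_{\mathbb{C}}\setminus\{0\}$, with coordinates $x_1,\dots,x_4$, and let $X=U/\{\pm1\}$. Then $H^s(X,\mathcal{O})=0$ unless $s=0$ or $s=3$. Since $X$ is quasi-affine, taking global sections identifies $\mathrm{QCoh}(X)$, as a symmetric monoidal $\infty$-category, with modules over $\Gamma(X,\mathcal{O})$.

Call a quasi-coherent sheaf $\mathcal{R}$ of $\E$-$\mathcal{O}_X[u^{\pm1}]$-algebras \emph{good} if $\pi_*\mathcal{R}$ is a polynomial algebra over $\mathcal{O}_X[u^{\pm1}]$ on a set $Z$ of generators of degree zero. Given a good $\mathcal{R}$, let $\mathcal{R}'$ be obtained by attaching $\E$-cells to kill all classes in $\pi_{-1}\Gamma(X,\mathcal{R})$. These classes vanish locally, and we are in characteristic zero. So $\pi_*\mathcal{R}'$ is locally polynomial over $\pi_*\mathcal{R}$, with one generator for each cell. Each generator is well defined up to adding a section of $\pi_0\mathcal{R}$, and can be chosen globally because $H^1(X,\pi_0\mathcal{R})=0$. Thus $\mathcal{R}'$ is good.

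Iterate this construction countably often, starting from $\mathcal{O}_X[u^{\pm1}]$, and let $\mathcal{R}$ be the colimit. It is good, and $R=\Gamma(X,\mathcal{R})$ has $\pi_{-1}R=0$. So $R$ is even periodic. The descent spectral sequence is concentrated in filtrations $0$ and $3$. It embeds $R_0$ in $H^0(X,\pi_0\mathcal{R})\subset\mathbb{C}[x_1,\dots,x_4][Z]$, so $R_0$ is a domain.

The \'etale double cover $U\to X$ gives a $C_2$-Galois extension $B=\Gamma(U,\mathcal{R})$ of $R$. The composite
\[B_0\to H^0(U,\pi_0\mathcal{R})=\mathbb{C}[x_1,\dots,x_4][Z]\xrightarrow{\ x_i\mapsto0\ }\mathbb{C}[Z]\]
is $C_2$-invariant. Its kernel is a prime with nontrivial inertia, so $B$ is not algebraic by Lemma~\ref{unramified}. Finally, $R_0$ is not noetherian, by Theorem~\ref{main}.
\end{proof}

\end{document}
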